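\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PA}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ty}{\mathcal{T}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\Dia}{\mathcal{D}}
\newcommand{\Kl}{\mathcal{D}^{\mathrm{Kl}}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\Th}{\mathsf{H}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\WEDP}{\mathsf{WE}\text{-}\mathsf{DP}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\ECT}{\mathrm{ECT}_0}
\newcommand{\CT}{\mathrm{CT}_0}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\HRO}{\mathrm{HRO}}
\newcommand{\ICF}{\mathrm{ICF}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Cert}{\operatorname{Cert}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\pair}[1]{\langle #1\rangle}
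\newcommand{\sem}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Kleene Realisability via G\"odel Doctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleene's realisability and G\"odel's Dialectica interpretation are the two classical ways of reading an arithmetical sentence as a computational problem. They treat implication differently. A realiser is a partial function which only has to work on correct inputs, whereas a Dialectica witness is a total functional which must also send counterexamples backwards. We prove that they nevertheless define the same semantics: \emph{a sentence of first-order arithmetic has a Dialectica witness in the hereditarily recursive operations if and only if it is Kleene realisable}. Likewise, the Dialectica interpretation of analysis in the intensional continuous functionals is Kleene's function realisability. Both statements come from one theorem, which identifies the realisability hyperdoctrine of a suitable partial combinatory algebra with an intrinsically defined part of its G\"odel hyperdoctrine.
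The proof can be formalised using only Markov's principle. It follows that the recursive Dialectica interpretation is axiomatised by extended Church's thesis and Markov's principle, and that choice, independence of premise and Markov's principle in all finite types are conservative over Russian constructive arithmetic.
Finally, we show that these results depend on the intensional reading of G\"odel's system $\mathsf T$. With Spector's rule of extensionality, the Dialectica principles refute both the first-order Church's thesis and Brouwer's continuity principle.
\end{abstract}

\section{Introduction}

In 1945 Kleene \cite{Kleene45} explained the constructive content of an arithmetical sentence $A$ by means of numbers which \emph{realise} it. In 1958 G\"odel \cite{Godel58} explained it by a translation $A^D=\exists u.\forall x.A_D(u,x)$, where $A_D$ is decidable and $u,x$ range over computable functionals of finite type. Both interpretations have been used ever since for consistency proofs and for the extraction of programs \cite{Troelstra73,Kohlenbach08}. They are usually presented as different accounts of intuitionistic implication. For example, a realiser of a negation carries no information, while a Dialectica witness of a negation is a strategy for finding counterexamples.

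The categorical study of G\"odel's translation began with de Paiva \cite{dePaiva89} and was continued by Hyland \cite{Hyland02}, Biering \cite{Biering08} and Hofstra \cite{Hofstra11}. Trotta, Spadetto and de Paiva \cite{TSP} characterised the resulting structures as \emph{G\"odel doctrines}. They showed that, under closure conditions, G\"odel hyperdoctrines validate independence of premise, Markov's principle and Skolemisation, and they placed their logic between the intuitionistic and the classical one. This raises the question of what that logic is. In the language of finite types the three principles are the answer, but they do not tell us which \emph{first-order} sentences are interpreted.

The basic case of the question arises when ``computable'' is read as ``recursive'', that is, when $A^D$ is read in the model $\HRO$ of hereditarily recursive operations. Write $A^g$ for the resulting arithmetical formula, and $A^r$ for the formula saying that $A$ has a Kleene realiser. The closest earlier work is that of Plisko \cite{Plisko97}. He considered the theory $T_1$ of the sentences $A$ such that $A^g$ is true, and the theory $T_2$ of those such that $A^g$ is provable in Heyting arithmetic $\HA$. He proved that the predicate logic of $T_1$ is not recursively enumerable and that the one of $T_2$ is $\Pi_2$-complete.

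The purpose of this paper is to prove that, for every arithmetical formula $A$:
\[\HA+\MP\vdash A^g\leftrightarrow A^r\]
where $\MP$ is Markov's principle (Theorem \ref{thm:coincide}). Thus $T_1$ is exactly the set of realisable sentences. The same proof shows that the Dialectica interpretation of analysis in the intensional continuous functionals is function realisability \cite{KV65}. As far as we know, neither identification has been observed before. We derive both from an embedding of realisability hyperdoctrines into G\"odel hyperdoctrines (Theorem \ref{thm:main}).

One might try to prove the equivalence by realising the three Dialectica principles in $\HRO$. This cannot work, since Markov's principle for functions is not realisable there (Remark \ref{rem:notground}). Instead, we convert a total functional into a realiser by testing it on self-referential inputs. Each input claims to be correct until the functional is seen to fail on it, and then withdraws the claim at a point which the functional has not challenged. This use of the recursion theorem is modelled on the familiar recursion-theoretic proof of the Kreisel--Lacombe--Shoenfield theorem \cite{KLS59}, although our functionals need not be extensional or continuous. We also borrow the dovetailing argument by which independence of premise is realised for universal premises.

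The equivalence has proof-theoretic consequences (Theorem \ref{thm:axiom}). Over $\HA$, the schema $A\leftrightarrow A^g$ is equivalent to $\MP$ together with extended Church's thesis $\ECT$. Moreover, the Dialectica principles in all finite types are conservative over Markov's arithmetic $\HA+\ECT+\MP$. This is a counterpart, for all three principles, of Goodman's theorem on the conservativity of choice \cite{Goodman78,BvS18}. The more literal counterpart is false: the Dialectica principles are not conservative over their usual first-order versions (Theorem \ref{thm:notgoodman}).

Finally, Beeson \cite{Beeson79} showed that Goodman's theorem is unaffected by extensionality. Here even the weak rule of extensionality makes a difference. We exhibit an arithmetical sentence which has a Dialectica interpretation in the weakly extensional system $\mathsf T$ and none in the intensional one (Corollary \ref{cor:ext}).

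\section{Doctrines}

We begin by describing the two interpretations as doctrines over a common base.

\subsection{G\"odel doctrines}

A \textbf{doctrine} is a functor $P\colon\mathcal C^{\mathrm{op}}\to\mathbf{Pos}$ on a category with finite products. We call it a \textbf{hyperdoctrine} if it takes values in Heyting algebras and reindexing along projections has adjoints $\exists$ and $\forall$ satisfying the Beck--Chevalley conditions.

A predicate $\alpha$ is \textbf{existential-free} if, whenever $\alpha(f(a))\vdash\exists b.\beta(a,b)$ for an arrow $f$, there is an arrow $g$ with $\alpha(f(a))\vdash\beta(a,g(a))$. \textbf{Universal-free} predicates are defined dually. A \textbf{weak exponential} is defined like an exponential, except that transposes need not be unique.

\begin{definition}[cf.\ \cite{TSP}]
A hyperdoctrine on a category with weak exponentials is a \textbf{G\"odel hyperdoctrine} if:
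\begin{itemize}
\item[(i)] every predicate has the form $\exists u.\beta$ with $\beta$ existential-free;
\item[(ii)] the existential-free predicates are closed under $\forall$;
\item[(iii)] every existential-free predicate has the form $\forall x.\alpha$, with $\alpha$ universal-free in the subdoctrine of existential-free predicates.
\end{itemize}
\end{definition}

This is more liberal than \cite{TSP} in two respects. We only quantify along projections, and exponentials may be weak. The second change is needed to accommodate $\HRO$, in which a function has many codes. We return to extensional function spaces in Section \ref{sec:ext}.

\subsection{Realisability doctrines}

Fix a non-trivial partial combinatory algebra $\PA$, and a subset $\PA_\#$ which contains the combinators and is closed under application. A map defined on a subset of $\PA$ is \textbf{computable} if it is given on that subset by applying an element of $\PA_\#$.

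We use the following standard facts \cite{vanOosten08}. The algebra contains a copy of $\N$. Pairing, definition by cases, primitive recursion and unbounded search are computable. An abstraction $\lambda x.t$ is always defined, and $(\lambda x.t)a=t[a/x]$ whenever the right-hand side is defined. Finally, the \emph{recursion theorem} holds: from $h\in\PA$ one can compute $s\in\PA$ such that $sx=hsx$ whenever the right-hand side is defined.

We write $[t]$ for $\lambda x.t$ with $x$ fresh. This element can be computed from the parameters of $t$ even when $t$ is undefined, and $[t]\,0=t$ when $t$ is defined. For $X,Y\subseteq\PA$ put:
\begin{align*}
X\times Y&=\{\pair{x,y}\mid x\in X,\ y\in Y\},\\
X\Rightarrow Y&=\{e\in\PA\mid ex\text{ is defined and lies in }Y\text{ for all }x\in X\}.
\end{align*}
A \textbf{type} is a subset of $\PA$ which contains an element of $\PA_\#$. We use such an element as a default value. Types and computable maps form a category $\Ty$, with terminal object $1=\{0\}$, products $X\times Y$ and weak exponentials $X\Rightarrow Y$.

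\begin{definition}
The \textbf{realisability doctrine} $\Real$ on $\Ty$ has as predicates over $I$ the functions $\phi\colon I\to\mathcal P(\PA)$. We put $\phi\le\psi$ if from $i\in I$ and $a\in\phi(i)$ one can compute an element of $\psi(i)$.
\end{definition}

Here and below we identify equivalent predicates, and reindexing is substitution. It is well known that $\Real$ is a hyperdoctrine whose operations are Kleene's clauses. Conjunction, disjunction and implication are given pointwise by $\times$, tagged union and $\Rightarrow$, and:
\begin{align*}
(\exists z\colon Z.\phi)(i)&=\{\pair{z,a}\mid z\in Z,\ a\in\phi(i,z)\},\\
(\forall z\colon Z.\phi)(i)&=\{e\mid ez\in\phi(i,z)\text{ for all }z\in Z\}.
\end{align*}

\subsection{Dialectica doctrines}

We now apply the Dialectica construction to the decidable subsets of types, that is, to those whose characteristic function is computable.

\begin{definition}
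The \textbf{Dialectica doctrine} $\Dia$ on $\Ty$ has as predicates over $I$ the triples $D=(U,X,\alpha)$, where $U$ and $X$ are types and $\alpha$ is a decidable subset of $I\times U\times X$. Elements of $U$ are \textbf{candidates} and elements of $X$ are \textbf{challenges}. We say that $x$ \textbf{refutes} $u$ at $i$ if $\alpha(i,u,x)$ fails, and that $u$ is a \textbf{witness} at $i$ if nothing refutes it there.

We put $(U,X,\alpha)\le(V,Y,\beta)$ if there are arrows $f_0\colon I\times U\to V$ and $f_1\colon I\times U\times Y\to X$ such that, whenever $y$ refutes $f_0(i,u)$ at $i$, the challenge $f_1(i,u,y)$ refutes $u$ at $i$.
\end{definition}

The following is G\"odel's soundness argument in doctrinal form \cite{Hyland02,Hofstra11,TSP}. We omit the parameter $i$.

\begin{proposition}\label{prop:clauses}
The doctrine $\Dia$ is a G\"odel hyperdoctrine. Its bounds are $(1,1,\top)$ and $(1,1,\bot)$, and for $D=(U,X,\alpha)$ and $E=(V,Y,\beta)$ we have:
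\begin{align*}
D\wedge E&=\bigl(U\times V,\ X\times Y,\ \alpha(u,x)\wedge\beta(v,y)\bigr),\\
D\vee E&=\bigl(\N\times U\times V,\ X\times Y,\ (n=0\wedge\alpha(u,x))\vee(n\neq0\wedge\beta(v,y))\bigr),\\
D\to E&=\bigl((U\Rightarrow V)\times(U\times Y\Rightarrow X),\ U\times Y,\ \alpha(u,g(u,y))\to\beta(fu,y)\bigr),\\
\exists z\colon Z.D&=\bigl(Z\times U,\ X,\ \alpha(z,u,x)\bigr),\\
\forall z\colon Z.D&=\bigl(Z\Rightarrow U,\ Z\times X,\ \alpha(z,Fz,x)\bigr).
\end{align*}
These formulae remain valid for any other choice of products and weak exponentials in $\Ty$.
\end{proposition}

\begin{proof}
The bounds, the projections from $D\wedge E$ and the injections into $D\vee E$ use default values. If $C\le D$ and $C\le E$, we pair the two maps on candidates. Given a refutation of the pair, we decide which component is refuted and use the corresponding map on challenges. If $D\le C$ and $E\le C$, we argue by cases on $n$. The adjunction for $\exists$ is a rebracketing. Those for $\to$ and $\forall$ use transposition in one direction and evaluation in the other, so they hold for any weak exponentials. All the formulae commute with substitution.

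An inequality $(1,X,\alpha)\le\exists z.E$ provides a value of $z$ through $f_0$, so the predicates $(1,X,\alpha)$ are existential-free. They are closed under $\forall$, and every $D$ is $\exists u.D'(u)$ with $D'$ of this form. If $D$ is existential-free, then it is a substitution instance of $D'$, and hence of this form too. Dually, using $f_1$, the predicates $(1,1,\alpha)$ are universal-free among these, and $(1,X,\alpha)=\forall x.(1,1,\alpha)$.
\end{proof}

We call the predicates $(1,1,\alpha)$ \textbf{decidable}. For any $D\in\Dia(I)$, let $WD(i)$ be the set of its witnesses at $i$. The map $f_0$ of an inequality preserves witnesses, so we obtain a morphism of doctrines:
\[W\colon\Dia\longrightarrow\Real.\]

\section{Testable and extendable predicates}

The morphism $W$ forgets two things: the incorrect candidates and the challenges. In this section we isolate two properties which allow us to recover them.

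\subsection{Observable algebras}

We need to watch a computation without knowing whether it terminates.

\begin{definition}
The algebra $\PA$ is \textbf{observable} if there are $c,d,q\in\PA_\#$ with the following properties.
\begin{itemize}
\item[(O1)] $c\,a\,t\in\N$ for all $a\in\PA$ and $t\in\N$. If $a0=n\in\N$, then $c\,a\,t\in\{0,n+1\}$ for all $t$, and $c\,a\,t=n+1$ for all large $t$.
\item[(O2)] $dn$ is defined for all $n\in\N$. If $p\in\PA\Rightarrow\N$ and $pa\ne0$ for some $a$, then $p(dn)\neq0$ for some $n$.
\item[(O3)] $q\,a\,b\,t\in\{0,1\}$ for all $a,b\in\PA$ and $t\in\N$, and $a=b$ if and only if $q\,a\,b\,t=0$ for all $t$.
\end{itemize}
If $c\,a\,t=n+1$, we say that $a$ \textbf{shows} $n$ at time $t$.
\end{definition}

Nothing is required of the values shown by $a$ when $a0$ is not a number.

\begin{example}
Kleene's first algebra $\mathsf K_1$, with $\PA=\PA_\#=\N$, is observable. The element $c$ runs $\{a\}(0)$ for $t$ steps, $d$ is the identity, and $q$ decides equality. The same holds relative to any total oracle.

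Kleene's second algebra $\mathsf K_2$ has $\PA=\N^\N$. We take for $\PA_\#$ the recursive functions, and as numerals the constant functions. It is also observable. The element $c$ tries to compute the first value of the function $a0$ from at most $t$ values of the argument. The element $d$ enumerates the eventually zero sequences, and (O2) holds because the first value of $pa$ depends on a finite part of $a$. The element $q$ compares $a(t)$ with $b(t)$.
\end{example}

From now on $\PA$ is observable.

\begin{definition}
A \textbf{signal} is an element $s\in\N\Rightarrow\{0,1\}$. It \textbf{rings} at $t$ if $st=1$, and it is \textbf{quiet} if it never rings. A \textbf{promise} for a set $P\subseteq\PA$ is a pair $(a,s)$, with $a\in\PA$ and $s$ a signal, such that if $s$ is quiet then $a0$ is defined and belongs to $P$.
\end{definition}

In particular, if $s$ rings then $(a,s)$ is a promise for every set, whatever $a$ is.

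\begin{definition}
A type $Z$ is \textbf{ground} if:
\begin{itemize}
\item[(G1)] there is a computable sequence $(z_n)$ in $Z$ such that every $p\in Z\Rightarrow\N$ which is non-zero somewhere is non-zero at some $z_n$;
\item[(G2)] from a promise $(a,s)$ for $Z$ one can compute an element of $Z$, which equals $a0$ if $s$ is quiet.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:ground}
The type $\N$ is ground. In $\mathsf K_2$, the type $\N^\N$ is ground as well.
\end{lemma}

\begin{proof}
For $\N$, condition (G1) is trivial. Given a promise $(a,s)$, search for a time at which $s$ rings or $a$ shows a value. If there were none, then $s$ would be quiet, so $a0$ would be a number and $a$ would show it. Hence the search ends. Return the value shown, if there is one, and $0$ otherwise. If $s$ is quiet, the result is $a0$ by (O1).

For $\N^\N$, condition (G1) is (O2). A promise $(a,s)$ for $\N^\N$ gives, for each $n$, a promise $([(a0)(n)],s)$ for $\N$. Let $b(n)$ be the number computed from it. The total function $b$ is obtained from $(a,s)$ by a partial recursive operator, and $b=a0$ if $s$ is quiet.
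\end{proof}

\subsection{Kleene predicates}

\begin{definition}
A predicate $D\in\Dia(I)$ is:
\begin{itemize}
\item \textbf{testable} if it is equivalent to a triple whose type of challenges is $\N$;
\item \textbf{extendable} if from $i\in I$ and a promise $(a,s)$ for $WD(i)$ one can compute a candidate, which is a witness at $i$ if $s$ is quiet;
\item a \textbf{Kleene predicate} if it is both testable and extendable.
\end{itemize}
We write $\Kl(I)$ for the poset of Kleene predicates over $I$.
\end{definition}

\begin{remark}
Extendability does not depend on the triple representing $D$. Suppose that $D\le E$ and $E\le D$, with maps $f_0$ and $f_0'$ on candidates, and that $D$ is extendable. A promise $(a,s)$ for $WE(i)$ gives a promise $([f_0'(i,a0)],s)$ for $WD(i)$. We extend the latter to a candidate $u$ and return $f_0(i,u)$.
\end{remark}

\begin{proposition}\label{prop:reflect}
If $D$ is testable, $E$ is extendable and $WD\le WE$, then $D\le E$.
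\end{proposition}

\begin{proof}
We may assume that $D=(U,\N,\alpha)$. Let $e$ compute the inequality $WD\le WE$. Given $i\in I$ and $u\in U$, let $s$ be the signal which rings at $k$ exactly when $k$ refutes $u$ at $i$. Then $([e\pair{i,u}],s)$ is a promise for $WE(i)$. Let $f_0(i,u)$ be the candidate which extends it.

If $y$ refutes $f_0(i,u)$, then $s$ is not quiet, and we let $f_1(i,u,y)$ be the first time at which it rings. This refutes $u$. For the other $y$ we put $f_1(i,u,y)=0$.
\end{proof}

\begin{proposition}\label{prop:closure}
Decidable predicates are Kleene predicates. Kleene predicates are closed under reindexing, $\wedge$, $\vee$, and both quantifiers over ground types.
\end{proposition}

\begin{proof}
The predicate $(1,1,\alpha)$ is equivalent to $(1,\N,\alpha)$. It is extended by always returning $0$, since a promise with a quiet signal exists only if $\alpha(i)$ holds. Closure under reindexing is immediate.

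Now let $D=(U,\N,\alpha)$ and $E=(V,\N,\beta)$ be extendable, and let $Z$ be ground.

\emph{Testability.} The challenges of $D\wedge E$, $D\vee E$ and $\exists z.D$ form a type isomorphic to $\N$. We claim that $\forall z.D$ is equivalent to the triple with the same candidates and with challenges $(n,k)\in\N\times\N$, acting as $(z_n,k)$. One inequality is clear. For the other, suppose that $(z,k)$ refutes $F$. By (G1), applied to the characteristic function of $\{z'\in Z\mid(z',k)\text{ refutes }F\}$, some $(z_n,k)$ refutes $F$. We find it by search.

\emph{Extendability.} Let $(a,s)$ be a promise for the witnesses of the compound predicate at $i$. When these witnesses are tuples, put $a_l=[\pi_l(a0)]$, where $\pi_l$ is the $l$-th projection.
\begin{itemize}
\item For $D\wedge E$, extend $(a_1,s)$ and $(a_2,s)$ separately.
\item For $D\vee E$, compute a number $n$ from $(a_1,s)$ by Lemma \ref{lem:ground}. If $n=0$, then $(a_2,s)$ is a promise for $WD(i)$. Extend it, and take the default candidate of $E$. If $n\neq0$, proceed symmetrically with $a_3$.
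\item For $\exists z.D$, compute $z$ from $(a_1,s)$ by (G2). Then $(a_2,s)$ is a promise for $WD(i,z)$. Extend it to $u$ and return $\pair{z,u}$.
\item For $\forall z.D$, the pair $([a\,0\,z],s)$ is a promise for $WD(i,z)$ for every $z\in Z$. Return the abstraction over $z$ of its extension.
\end{itemize}
In each case the result is a candidate, and it is a witness if $s$ is quiet.
\end{proof}

\section{A characterisation of realisability doctrines}

We now show that every realisability predicate comes from a Kleene predicate, and that Kleene predicates are closed under implication.

\subsection{From realisers to witnesses}

For $\phi\in\Real(I)$ we define $J\phi=(U_\phi,\N,\alpha_\phi)\in\Dia(I)$ by:
\begin{align*}
U_\phi&=\{\pair{j,a,s}\mid j\in I\text{ and }(a,s)\text{ is a promise for }\phi(j)\},\\
\alpha_\phi(i,\pair{j,a,s},k)&\iff sk=0\text{ and }q\,i\,j\,k=0.
\end{align*}
The set $U_\phi$ is a type, as one sees by taking a signal which always rings. For $u=\pair{j,a,s}$ we write $\val(u)$ for the possibly undefined expression $a0$. By (O3), a candidate $u$ is a witness at $i$ exactly when $j=i$ and $s$ is quiet. In that case $\val(u)\in\phi(i)$.

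\begin{proposition}\label{prop:J}
The predicate $J\phi$ is a Kleene predicate, and $WJ\phi=\phi$ in $\Real(I)$.
\end{proposition}

\begin{proof}
The map $\val$ gives $WJ\phi\le\phi$, and $(i,a)\mapsto\pair{i,[a],\lambda t.0}$ gives the converse. Testability holds by definition. If $(a,s)$ is a promise for $WJ\phi(i)$, then $([\val(a0)],s)$ is a promise for $\phi(i)$. Hence $\pair{i,[\val(a0)],s}$ is a candidate, and it is a witness at $i$ if $s$ is quiet.
\end{proof}

\subsection{The two interpretations of implication}

The challenges of $J\phi\to J\psi$ range over $U_\phi\times\N$, and the set $U_\phi$ can be arbitrarily complicated. The next theorem shows that a computable sequence of challenges is enough. A candidate which survives this sequence need not be a witness, but it can be converted into one.

\begin{theorem}\label{thm:implication}
For all $\phi,\psi\in\Real(I)$ we have $(J\phi\to J\psi)=J(\phi\to\psi)$ in $\Dia(I)$.
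\end{theorem}

\begin{proof}
The predicate $J(\phi\to\psi)\wedge J\phi$ is testable, and a witness $\pair{w,u}$ for it at $i$ yields $\val(w)\val(u)\in\psi(i)$. By Propositions \ref{prop:reflect} and \ref{prop:J} it lies below $J\psi$. Therefore $J(\phi\to\psi)\le(J\phi\to J\psi)$.

For the converse, let $i\in I$ and let $\pair{f,g}$ be a candidate of $J\phi\to J\psi$. Thus:
\[f\in U_\phi\Rightarrow U_\psi,\qquad g\in U_\phi\times\N\Rightarrow\N.\]
A challenge $(u,k)$ refutes $\pair{f,g}$ when $k$ refutes $fu$ and $g(u,k)$ does not refute $u$. All refutations are at $i$, and all the constructions below are computable in $i$, $f$ and $g$.

\medskip\noindent\emph{The test inputs.} Using an element which decides $\alpha_\psi$, form the expression:
\[\tau(u,k)=\begin{cases}g(u,k)+1&\text{if $k$ refutes $fu$,}\\0&\text{otherwise.}\end{cases}\]
It denotes a number when $u\in U_\phi$ and $k\in\N$. For other $u$ it may be undefined, but $[\tau(u,k)]$ is always defined. By the recursion theorem, from any $a\in\PA$ we can compute an element $s_a$ such that, putting
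\[u_a=\pair{i,[a],s_a},\]
we have for all $t\in\N$:
\[s_at=\begin{cases}1&\text{if $[\tau(u_a,k)]$ shows $m+1$ at time $t$, for some $k,m<t$,}\\0&\text{otherwise.}\end{cases}\]
By (O1) the right-hand side is defined whatever the element $s_a$ is. Hence $s_a$ is a signal for every $a\in\PA$.

\medskip\noindent\emph{Claim 1. If $s_a$ rings, then $u_a\in U_\phi$, and one can compute $k$ such that $(u_a,k)$ refutes $\pair{f,g}$.}

Let $t$ be the first time at which $s_a$ rings, and take $k,m<t$ as in its definition. Since $s_a$ rings, $([a],s_a)$ is a promise for $\phi(i)$, and so $u_a\in U_\phi$. Therefore $\tau(u_a,k)$ is a number, and by (O1) it is the number $m+1$ which was shown. This means that $k$ refutes $fu_a$ and that $g(u_a,k)=m$. As $m<t$, we have $s_am=0$. Also $q\,i\,i\,m=0$, so $m$ does not refute $u_a$.

\medskip\noindent\emph{Claim 2. If $s_a$ is quiet and $a\in\phi(i)$, then $\val(fu_a)\in\psi(i)$.}

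Since $a\in\phi(i)$, we again have $u_a\in U_\phi$, and so $fu_a\in U_\psi$. If some $k$ refuted $fu_a$, then $\tau(u_a,k)$ would be a number $m+1$. By (O1), $s_a$ would then ring at all large times. Hence $fu_a$ is a witness at $i$.

\medskip\noindent\emph{The inequality.} Identify $\N\times\N$ with $\N$, and define a signal $S$ and an element $e$ by:
\[S(n,t)=s_{dn}\,t,\qquad e=\lambda a.\val(fu_a).\]
Suppose that $S$ is quiet. For each $t$, the element $\lambda a.s_at$ belongs to $\PA\Rightarrow\N$ and vanishes at every $dn$. By (O2) it vanishes everywhere. So every $s_a$ is quiet, and Claim 2 gives $e\in\phi(i)\Rightarrow\psi(i)$. This proves that $([e],S)$ is a promise for $(\phi\to\psi)(i)$, and we may put:
\[f_0(i,\pair{f,g})=\pair{i,[e],S}\in U_{\phi\to\psi}.\]
If $(n,t)$ refutes this candidate, then $s_{dn}$ rings, and we let $f_1(i,\pair{f,g},(n,t))$ be the refutation of $\pair{f,g}$ given by Claim 1. Otherwise we let it be the default challenge. The pair $(f_0,f_1)$ shows that $(J\phi\to J\psi)\le J(\phi\to\psi)$.
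\end{proof}

We can now identify the realisability doctrine inside the Dialectica doctrine.

\begin{theorem}\label{thm:main}
Let $\PA$ be observable. The Kleene predicates form a subdoctrine of the G\"odel hyperdoctrine $\Dia$. It contains the decidable predicates, and it is closed under the Heyting operations and under quantification over ground types. The morphism $W$ restricts to an isomorphism:
\[\Kl\cong\Real\]
with inverse $J$. Hence $J\colon\Real\to\Dia$ is an order embedding which preserves the Heyting operations and the quantifiers over ground types.
\end{theorem}

\begin{proof}
The map $W\colon\Kl(I)\to\Real(I)$ is monotone and natural in $I$. It reflects the order by Proposition \ref{prop:reflect}, and it has the section $J$ by Proposition \ref{prop:J}. So it is an isomorphism with inverse $J$.

If $D$ and $E$ are Kleene predicates, then by Theorem \ref{thm:implication}:
\[(D\to E)=(JWD\to JWE)=J(WD\to WE)\]
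which is a Kleene predicate. The other closure properties are Proposition \ref{prop:closure}. Each of the operations is determined by the order and by reindexing. Thus the operations of $\Dia$ restrict to those of $\Kl$, and the isomorphism preserves them.
\end{proof}

\begin{corollary}\label{cor:language}
Interpret the sorts of a first-order language by ground types, its function symbols by computable maps, and its atomic formulae by decidable sets. Then every formula $A$ satisfies:
\[\sem{A}_\Dia=J\sem{A}_\Real\qquad\text{and}\qquad W\sem{A}_\Dia=\sem{A}_\Real.\]
\end{corollary}

\begin{proof}
For atomic $A$, the predicate $\sem A_\Dia$ is a Kleene predicate, and its set of witnesses is $\{0\}$ or empty according to the truth of $A$. The rest is an induction using Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:notground}
The restriction to ground types cannot be dropped. In $\mathsf K_1$, let $f$ range over $\N\Rightarrow\N$ and $F$ over $(\N\Rightarrow\N)\Rightarrow\N$. The sentence:
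\[\forall F.(\neg\forall f.Ff=0\to\exists f.Ff\ne0)\]
holds in $\Dia$, being an instance of Markov's principle, but it fails in $\Real$. Indeed, let $A_0,A_1$ be disjoint, recursively inseparable r.e.\ sets. Let the program $e_{m,\varepsilon}$ return $0$ on input $t$ if $m$ has not entered $A_\varepsilon$ by stage $t$, and diverge otherwise. At least one of $e_{m,0},e_{m,1}$ is total. A realiser, applied to the characteristic function of $\{e_{m,0},e_{m,1}\}$, would select a total one. This would separate $A_0$ from $A_1$.
\end{remark}

\section{Logical principles in Dialectica doctrines}

We now translate Theorem \ref{thm:main} into statements about formal systems.

\subsection{Arithmetic and analysis}

Let $\HA^\omega$ be Heyting arithmetic in all finite types, formulated with combinators and equality of numbers, and without extensionality. Let $\DP$ be its extension by the three \textbf{Dialectica principles} in all finite types, where $A_0$ is quantifier-free:
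\begin{align*}
&\forall x.\exists y.A(x,y)\to\exists f.\forall x.A(x,fx),\tag{AC}\\
&(\forall x.A_0(x)\to\exists y.B(y))\to\exists y.(\forall x.A_0(x)\to B(y)),\tag{IP}\\
&\neg\forall x.A_0(x)\to\exists x.\neg A_0(x).\tag{M}
\end{align*}
We treat two cases together:
\begin{center}
\begin{tabular}{l|cccc}
&$\PA$&theory $\Th$&model $\Mod$&schema $\Ch$\\\hline
arithmetic&$\mathsf K_1$&$\HA$&$\HRO$&$\ECT$\\
analysis&$\mathsf K_2$&$\EL$&$\ICF$&$\mathrm{GC}$
\end{tabular}
\end{center}
Here $\EL$ is elementary intuitionistic analysis, which has variables for numbers and for functions. The models are given by $\Mod_0=\N$ and $\Mod_{\sigma\to\tau}=\Mod_\sigma\Rightarrow\Mod_\tau$, except that $\ICF_{0\to0}=\N^\N$ with ordinary evaluation. Up to coding, these are the hereditarily recursive operations and the intensional continuous functionals of \cite[\S\S2.4, 2.6]{Troelstra73}. Extended Church's thesis $\ECT$ and generalised continuity $\mathrm{GC}$ both have the form:
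\[\forall a.(A(a)\to\exists b.B(a,b))\to\exists e.\forall a.(A(a)\to ea{\downarrow}\wedge B(a,ea)).\tag{C}\]
In this schema $a,b,e$ range over $\PA$, the formulae belong to the language of $\Th$, and $A$ is \emph{almost negative}: it has no $\vee$, and has $\exists$ only in front of equations. Finally, $\MP$ is the schema $\neg\neg\exists n.\,t=0\to\exists n.\,t=0$, for terms $t$ of $\Th$.

For a formula $A$ of $\Th$, let $A^r$ say that $A$ has a realiser in $\PA$. Let $A^g$ be G\"odel's translation $A^D$, interpreted in $\Mod$. Both are formulae of $\Th$. We use the following classical facts.
\begin{itemize}
\item[(F1)] If $\DP\vdash A$, then $\HA^\omega\vdash A^D$ \cite[\S3.5]{Troelstra73}. Hence $\Th\vdash A^g$, since $\Mod$ is provably a model of $\HA^\omega$.
\item[(F2)] $\Th+\Ch\vdash A\leftrightarrow A^r$. If $\Th+\Ch\vdash A$, then $\Th\vdash A^r$. If $A$ is almost negative, for example an instance of $\MP$, then $\Th\vdash A\leftrightarrow A^r$ \cite[\S\S3.2, 3.3]{Troelstra73}.
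\end{itemize}

\begin{theorem}\label{thm:coincide}
In both cases, for every formula $A$ of $\Th$:
\[\Th+\MP\vdash A^g\leftrightarrow A^r.\]
Moreover, the witnesses of $A^D$ in $\Mod$ and the realisers of $A$ can be computed from each other, uniformly in the free variables of $A$.
\end{theorem}

\begin{proof}
Interpret a tuple of finite types by the product of the corresponding types of $\Mod$. The tuples of curried functionals in G\"odel's clauses for $\to$ and $\forall$ are then weak exponentials in $\Ty$. By Proposition \ref{prop:clauses} and induction, if $A^D=\exists\vec u^{\,\vec\sigma}.\forall\vec x^{\,\vec\tau}.A_D$ then:
\[\sem A_\Dia=(\Mod_{\vec\sigma},\Mod_{\vec\tau},A_D).\]
So $A^g$ says that $W\sem A_\Dia$ is inhabited, while $A^r$ says that $\sem A_\Real$ is inhabited. The sorts of $\Th$ are ground by Lemma \ref{lem:ground}. Corollary \ref{cor:language} therefore gives computable maps in both directions.

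It remains to see that their correctness is provable in $\Th+\MP$. For a fixed $A$, the induction involves finitely many types and predicates. They are built by $\times$, $\Rightarrow$, Kleene's clauses and $\phi\mapsto U_\phi$, so they are defined by formulae of $\Th$. Every computable map used is given by an explicit closed term. The combinatory laws, the recursion theorem and (O1)--(O3) are provable in $\Th$. All our case distinctions are on decidable conditions. The only non-intuitionistic steps are the termination of the searches in Lemma \ref{lem:ground} and Proposition \ref{prop:reflect}. In each of them we infer a $\Sigma^0_1$ statement from its double negation, which $\MP$ allows.
\end{proof}

\begin{corollary}
An arithmetical sentence has a Dialectica witness in $\HRO$ if and only if it is Kleene realisable. A sentence of analysis has a (recursive) Dialectica witness in $\ICF$ if and only if it is realised by a (recursive) function.
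\end{corollary}

Thus Plisko's theory $T_1$ is the first-order arithmetic of the effective topos \cite{Hyland82}. What is known about the logic of realisability, from Rose's incompleteness theorem \cite{Rose53} to Plisko's non-arithmeticity theorem \cite{Plisko77}, transfers to the recursive Dialectica interpretation.

\subsection{Church's thesis and continuity}

Realisability has a first-order axiomatisation, which the Dialectica interpretation now inherits.

\begin{theorem}\label{thm:axiom}
In both cases the following hold.
\begin{itemize}
\item[(i)] $\Th+\MP\vdash A^g$ if and only if $\Th+\Ch+\MP\vdash A$.
\item[(ii)] Over $\Th$, the schema $A\leftrightarrow A^g$ is equivalent to $\Ch+\MP$.
\item[(iii)] Over $\Th$, the schema $A^g\leftrightarrow A^r$ is equivalent to $\MP$.
\item[(iv)] $\DP+\Ch$ is a conservative extension of $\Th+\Ch+\MP$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By (F2) and the deduction theorem, $\Th+\Ch+\MP\vdash A$ if and only if $\Th+\MP\vdash A^r$. Now apply Theorem \ref{thm:coincide}.

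(ii) The schema follows from $\Ch+\MP$ by (F2) and Theorem \ref{thm:coincide}. Conversely, assume the schema. By (F1), $\Th$ proves $B^g$ for every instance $B$ of $\MP$, so $\MP$ holds. Theorem \ref{thm:coincide} then gives $A\leftrightarrow A^r$ for all $A$. The instances of $\Ch$ are provably realisable, so they hold too.

(iii) One direction is Theorem \ref{thm:coincide}. For the other, let $B$ be an instance of $\MP$. From $B^g$ the schema gives $B^r$, and (F2) gives $B$.

(iv) The theory $\DP$ contains $\Th+\MP$. Suppose that $\DP+\Ch\vdash A$, with $A$ in the language of $\Th$. Then $\DP\vdash B\to A$ for a conjunction $B$ of closed instances of $\Ch$. By (F1) we have $\Th\vdash(B\to A)^g$, and by (i) we get $\Th+\Ch+\MP\vdash B\to A$.
\end{proof}

In particular, every arithmetical theorem of $\DP$ is provable in Markov's arithmetic, and is Kleene realisable.

\subsection{Markov's principle and independence of premise}

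We show that two natural strengthenings of Theorem \ref{thm:axiom} are false. First, $\MP$ cannot be omitted on the left of (i). We use Visser's theory $\HA^*$ \cite{Visser82,dJV96}. It is an r.e.\ extension of $\HA$, it is conservative over $\HA$ for prenex sentences, and it proves $\forall x.(A(x)\to\Box A(\dot x))$ for every $A$, where $\Box$ is its own provability predicate.

We write $T(e,n,v)$ for Kleene's predicate, $\out(v)$ for the output of the computation $v$, and $\Tot(e)$ for $\forall n.\exists v.T(e,n,v)$.

\begin{proposition}
Plisko's theory $T_2=\{A\mid\HA\vdash A^g\}$ is properly contained in $\HA+\ECT+\MP$.
\end{proposition}

\begin{proof}
The inclusion follows from Theorem \ref{thm:axiom}(i). Let $\Cert(y,f)$ say that $y$ is an $\HA^*$-proof of the totality of the program $f$, and put:
\begin{align*}
A&:=\forall e.\bigl(\Tot(e)\to\exists y,f.(\Cert(y,f)\wedge\forall n,w.(T(f,n,w)\to T(e,n,\out(w))))\bigr),\\
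B&:=\exists y,f,n.\forall w.(\Cert(y,f)\wedge\neg T(f,n,w)).
\end{align*}

We first prove $A\to B$ in $\HA+\ECT+\MP$. By $\ECT$, some program $z$ computes a suitable pair $\pair{y,f}$ from each total $e$. Define $e$ by the recursion theorem as follows. Call $n$ exceptional if $T(z,e,n)$ holds and $\out(n)=\pair{y,f}$ satisfies $\Cert(y,f)$. On an exceptional $n$, the program $e$ computes $\out(\{f\}(n))+1$. On all other inputs it returns $0$.

If no $n$ were exceptional, then $e$ would be total, and the computation of $\{z\}(e)$ would be exceptional. By $\MP$ there is an exceptional $n$, and it is unique. If $\{f\}(n)$ had a value $v$, then $e$ would be total. So $T(e,n,v)$ would hold, giving $\out(v)=\{e\}(n)=\out(v)+1$. Hence $\{f\}(n)$ diverges, and $B$ holds.

Next, $\HA^*\vdash A^g$. Indeed, a candidate for $\Tot(e)$ is a total index $\gamma$. We send it to $f=\gamma$ and to the least $y$ with $\Cert(y,\gamma)$, which exists provably in $\HA^*$. We send a challenge $(n,w)$ back to $n$.

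Suppose that $\HA\vdash(A\to B)^g$. Then $\HA^*$ proves $B^g$, which is $B$. By conservativity $B$ is true. So $\HA^*$ proves a false sentence $\Tot(f)$, contradicting conservativity.
\end{proof}

Secondly, in view of Goodman's theorem one might expect $\DP$ to be conservative over $\HA$ together with the usual first-order forms of (M) and (IP):
\begin{align*}
&\forall x.(A\vee\neg A)\wedge\neg\neg\exists x.A\to\exists x.A,\tag{M$_{\mathrm{dec}}$}\\
&\forall x.(A\vee\neg A)\wedge(\forall x.A\to\exists y.B)\to\exists y.(\forall x.A\to B).\tag{IP$_{\mathrm{dec}}$}
\end{align*}

\begin{theorem}\label{thm:notgoodman}
The theory $\DP$ is not conservative over $\HA+\mathrm M_{\mathrm{dec}}+\mathrm{IP}_{\mathrm{dec}}$.
\end{theorem}

\begin{proof}
By the Friedberg--Muchnik theorem there are Turing incomparable r.e.\ sets $O_0$ and $O_1$. Let $P_\varepsilon(x)$ be $x\in O_\varepsilon\vee x\notin O_\varepsilon$, and consider:
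\[G:=\forall x,y.(P_0(x)\vee P_1(y))\wedge\neg\forall x.P_0(x)\to\forall y.P_1(y).\]
To prove $G$ in $\DP$, assume the premises and fix $y$. By (AC) there is $f$ such that $fx=0$ implies $P_0(x)$ and $fx\neq0$ implies $P_1(y)$. Then $\neg\forall x.fx=0$, and (M) gives $P_1(y)$.

For $P\subseteq\N$, let $jP$ be the set of pairs $\pair{e_0,e_1}$ such that, for each $\varepsilon$, the machine $e_\varepsilon$ with oracle $O_\varepsilon$ halts on input $0$ with a value in $P$. The implications
\[P\to jP,\qquad (P\to Q)\to(jP\to jQ),\qquad jjP\to jP\]
have realisers independent of $P$ and $Q$, obtained by working in each component separately. So $j$ is a local operator \cite{Hyland82}, and $j\emptyset=\emptyset$. Define $|A|$ by Kleene's clauses, with $j$ inserted in front of atomic formulae, disjunctions and existential quantifiers. As for any local operator, this is sound for $\HA$, and $j|A|\le|A|$.

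We check the two schemata. Given $r\in|\forall x.(A\vee\neg A)|$, either oracle can decide whether $|A(x)|$ is inhabited, and find an element if so. For $\mathrm M_{\mathrm{dec}}$, the second premise ensures that some $|A(x)|$ is inhabited. Each oracle searches for one.

For $\mathrm{IP}_{\mathrm{dec}}$, let $h$ realise the second premise. Using $j|A|\le|A|$, we obtain from $r$ an index $a$ which belongs to $|\forall x.A|$ if every $|A(x)|$ is inhabited. With oracle $O_\varepsilon$, run two processes in parallel. The first evaluates $ha$ and runs its component $\varepsilon$. The second searches for an empty $|A(x)|$. At least one of them stops. Return $\pair{y,\lambda z.b}$ if the first stops earlier, with value $\pair{y,b}$, and return $\pair{0,0}$ otherwise. If $|\forall x.A|$ is inhabited, then only the first process stops, and its answer is correct. If it is empty, every answer is correct.

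Finally, $|\forall x.P_\varepsilon(x)|$ is empty, since an element would allow the other oracle to decide $O_\varepsilon$. On the other hand, $\forall x,y.(P_0(x)\vee P_1(y))$ is realised: the oracle $O_0$ realises the left disjunct and $O_1$ the right one. So both premises of $G$ are realised and its conclusion is not.
\end{proof}

\section{Extensionality and the Dialectica principles}\label{sec:ext}

In applications the Dialectica interpretation is usually combined with Spector's \textbf{rule of weak extensionality}. For quantifier-free $A_0$ and fresh variables $\vec x$, it infers $A_0\to r[s]=r[t]$ from $A_0\to s\vec x=t\vec x$. Let $\WEDP$ be $\DP$ together with the conclusions of this rule from premises provable in $\HA^\omega$. Its theorems have Dialectica interpretations in the weakly extensional system $\mathsf T$ \cite[Ch.~8]{Kohlenbach08}. They therefore have witnesses in the extensional counterparts $\mathrm{HEO}$ and $\mathrm{ECF}$ of our two models.

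Consider the following consequences of $\ECT$ and $\mathrm{GC}$, in the languages of $\HA$ and $\EL$ respectively:
\begin{align*}
&\forall x.\exists z.A(x,z)\to\exists y.\forall x.\exists v.(T(y,x,v)\wedge A(x,\out(v))),\tag{CT$_0$}\\
&\forall\alpha.\exists n.A(\alpha,n)\to\forall\alpha.\exists m,n.\forall\beta.(\bar\beta m=\bar\alpha m\to A(\beta,n)).\tag{WC-N}
\end{align*}
Here $\bar\alpha m$ codes the first $m$ values of $\alpha$. By Theorem \ref{thm:axiom}(iv), each schema is consistent with $\DP$. Extensionality and choice are known to conflict with versions of Church's thesis and continuity stated in the language of finite types \cite{Troelstra77,EX15}. They do not conflict with $\CT$, by Beeson's theorem \cite{Beeson79}. We show that $\WEDP$ refutes both schemata.

Write $\chi(A_0)\in\{0,1\}$ for the truth value of $A_0$, and let $L(\gamma,n)$ say that $n$ is the least number with $\gamma(n)\neq0$. The principle LLPO is:
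\[\forall\gamma.(\forall k.\neg L(\gamma,2k)\vee\forall k.\neg L(\gamma,2k+1)).\]
It is well known that $\CT$ refutes LLPO, by recursive inseparability, and that WC-N refutes it, by continuity at the zero sequence.

\begin{lemma}\label{lem:we}
For a term $h$ of type $\rho\to0$, put $F_\infty=\lambda x.0$ and $F_k=\lambda x.\chi(hx=k)$. Then, for $\Psi$ of type $(\rho\to0)\to0$:
\[\WEDP\vdash\neg\mathrm{LLPO}\to\forall\Psi.\exists k.\,\Psi F_k=\Psi F_\infty.\]
\end{lemma}

\begin{proof}
Put $F^\gamma=\lambda x.\chi(L(\gamma,2\cdot hx))$. The rule gives:
\[L(\gamma,2k)\to\Psi F^\gamma=\Psi F_k,\qquad L(\gamma,2k+1)\to\Psi F^\gamma=\Psi F_\infty.\]
Suppose that $\Psi F_k\ne\Psi F_\infty$ for all $k$. If $\Psi F^\gamma=\Psi F_\infty$, then the first disjunct of LLPO holds for $\gamma$. Otherwise the second one holds. This contradicts $\neg\mathrm{LLPO}$, and we conclude by (M).
\end{proof}

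\begin{theorem}\label{thm:ext}
The theory $\WEDP$ refutes a finite conjunction of closed instances of $\CT$, and a finite conjunction of closed instances of \textnormal{WC-N}.
\end{theorem}

\begin{proof}
In each case it suffices to derive a contradiction from the schema.

\medskip\noindent\emph{Church's thesis.} Let $S_e$ be the $e$-th r.e.\ set, and put:
\begin{align*}
\Av(e,f)&:=\forall x.\pair{x,fx}\notin S_e,\\
B(e,y)&:=\forall x.\exists v.(T(y,x,v)\wedge\pair{x,\out(v)}\notin S_e).
\end{align*}
The instance of $\CT$ for $\pair{x,z}\notin S_e$ gives $\Av(e,f)\to\exists y.B(e,y)$. The premise is universal, so (IP) and (AC) yield $\Psi$ with $\Av(e,f)\to B(e,\Psi ef)$ for all $e$ and $f$. Apply Lemma \ref{lem:we} to $\Psi e$, with $h$ the identity. We obtain:
\[\forall e.\exists k,y.\bigl(\Av(e,F_\infty)\vee\Av(e,F_k)\to B(e,y)\bigr).\]
This sentence becomes arithmetical when $F_\infty x$ and $F_kx$ are replaced by $0$ and $\chi(x=k)$. So $\CT$ makes $k$ and $y$ total recursive functions of $e$. By the recursion theorem there is an $e$ such that, for the corresponding $k$ and $y$:
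\[S_e=\{\pair{k,z}\mid\{y\}(k)=z\}.\]
Then $B(e,y)$ fails at $x=k$, so neither $\Av(e,F_\infty)$ nor $\Av(e,F_k)$ holds. The first failure gives $\neg\neg(\{y\}(k)=0)$ and the second gives $\neg\neg(\{y\}(k)=1)$. This is a contradiction.

\medskip\noindent\emph{Continuity.} Put:
\begin{align*}
R(\delta,\alpha,n)&:=\forall p,l.\,\delta(p)\neq\pair{\bar\alpha l,n}+1,\\
B(\delta,m,n)&:=\forall\beta.(\bar\beta m=\bar0m\to R(\delta,\beta,n)).
\end{align*}
By WC-N, the universal formula $\forall\alpha.R(\delta,\alpha,F\alpha)$ implies $\exists m,n.B(\delta,m,n)$. By (IP) and (AC), a suitable pair is given by a functional $\Psi\delta F$. Fix $\delta$, let $\pair{m,n}=\Psi\delta F_\infty$, and apply Lemma \ref{lem:we} to $\Psi\delta$ with $h=\lambda\alpha.\alpha(m)$. We obtain the following sentence of $\EL$:
\[\forall\delta.\exists m,n,k.\bigl(\forall\alpha.R(\delta,\alpha,\chi(\alpha(m)=k))\to B(\delta,m,n)\bigr).\]
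By WC-N at the zero sequence, a single triple $m,n,k$ works for all $\delta$ beginning with enough zeros. Choose such a $\delta$ whose non-zero values are exactly the numbers $\pair{\sigma,v}+1$, where $\sigma$ has length $m+1$ and $v\neq\chi(\sigma(m)=k)$. Then $R(\delta,\alpha,v)$ is equivalent to $v=\chi(\alpha(m)=k)$. So the premise holds, and therefore $B(\delta,m,n)$ holds. But this says that $\chi(\beta(m)=k)=n$ for every $\beta$ beginning with $m$ zeros, which is false.
\end{proof}

\begin{corollary}\label{cor:ext}
There is an arithmetical sentence which has a Dialectica interpretation in the weakly extensional system $\mathsf T$ but no witness in $\HRO$. In particular, $\WEDP$ is not arithmetically conservative over $\DP$. Theorem \ref{thm:coincide} fails if $\HRO$ is replaced by $\mathrm{HEO}$, or $\ICF$ by $\mathrm{ECF}$.
\end{corollary}

\begin{proof}
The two conjunctions of Theorem \ref{thm:ext} are realisable, in $\mathsf K_1$ and $\mathsf K_2$ respectively, so their negations are not. By Theorem \ref{thm:coincide} the negations have no witnesses in $\HRO$ and $\ICF$ respectively, and by (F1) they are unprovable in $\DP$. Being theorems of $\WEDP$, they have witnesses in the extensional models.
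\end{proof}

\section{Conclusion}

Over the recursive operations and the intensional continuous functionals, G\"odel's interpretation validates exactly the sentences of arithmetic and analysis which Kleene's interpretations validate. The reason is that realisability predicates are the testable and extendable predicates of a G\"odel hyperdoctrine, and that G\"odel's implication preserves this class. For these two hyperdoctrines, the first-order theory of numbers, or of numbers and functions, is therefore determined.

We have not axiomatised the arithmetical theorems of $\DP$ without Church's thesis. Our results place them strictly above $\HA+\mathrm M_{\mathrm{dec}}+\mathrm{IP}_{\mathrm{dec}}$ and inside $T_2$, hence strictly below Markov's arithmetic. The extensional case also remains open. By Theorem \ref{thm:ext}, a first-order description of the Dialectica interpretation in $\mathrm{HEO}$ will have to use principles which contradict Church's thesis.

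\end{document}
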